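\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Hitting probability of a distant site for the voter model\\ in dimension four and other transient cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider voter models on $\Z^d$ whose kernel is attracted to an isotropic $\alpha$-stable law, where $\alpha\in(0,2]$ and $\alpha<d$. Under a pointwise bound on the kernel, we find the exact asymptotics of the probability that a given opinion ever reaches a distant site $x$. For $\alpha=2$ and $d=4$ this probability is asymptotic to $\sigma^2/(\gamma|x|^2\log|x|)$, where $\sigma^2I$ is the covariance and $\gamma$ is the escape probability of the kernel. This proves a conjecture of Merle (2008) in a sharp form. We also prove a strong law for the number of different opinions held by one voter. For $\alpha=2$ and $d\geq4$, we find the exact tail of the number of voters who ever hold a given opinion.
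\end{abstract}

{\small\textbf{\textit{2020 MSC---}} 60K35; 60G50; 60G52; 60J68.}

\section{Introduction and main results}

\subsection{Introduction}

Let $p$ be a symmetric probability on $\Z^d$ with $p(0)=0$ whose support generates $\Z^d$. The voter model with kernel $p$ is the following Markov process. There is one voter at each site, and at time $0$ the voter at $x$ holds an opinion of her own, labelled $x$. At rate $1$, independently of the others, the voter at $x$ chooses a site $y$ with probability $p(y-x)$ and adopts the opinion held there. We write $\zeta_t(x)$ for the opinion at $x$ at time $t$, and put
\[
\xi^x_t:=\{y:\zeta_t(y)=x\},\qquad \cR_t:=\bigcup_{s\leq t}\xi^0_s,\qquad \cR:=\bigcup_{s\geq0}\xi^0_s .
\]
Thus $(\xi^0_t)$ is the two-type voter model started from a single $1$, and $\cR$ is its range. The process $(\xi^0_t)$ dies out almost surely. We are interested in the hitting probability
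\[
u(x):=\PP(x\in\cR)
\]
for large $|x|$. Let $\gamma$ be the probability that the random walk with step law $p$ never returns to its starting point.

Suppose for the moment that $p$ has covariance $\sigma^2I$. For $d\geq3$, Bramson and Griffeath \cite{BG} (see \cite[(1.5)]{BCL} for general kernels) proved that
\begin{equation}\label{survival}
\lim_{t\to\infty}t\,\PP(\xi^0_t\neq\emptyset)=\frac1\gamma .
\end{equation}
Cox, Durrett and Perkins \cite{CDP} and Bramson, Cox and Le Gall \cite{BCL} proved that the rescaled model converges to super-Brownian motion. For finite range kernels, Holmes and Perkins \cite{HP} proved convergence of the rescaled range and found the tail of its radius. For stable kernels, see \cite{He}.

The function $u$ was studied by Merle \cite{Merle}, for kernels with an exponential moment. He found its exact asymptotics when $d=2$ or $3$. For $d=3$ his result is
\begin{equation}\label{Merle3}
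u(x)\sim\frac{\sigma^2}{\gamma|x|^2}
\end{equation}
as $x\to\infty$ along any ray. For $d\geq5$ he proved that, along any ray,
\begin{equation}\label{Merle5}
0<\liminf|x|^{d-2}u(x)\leq\limsup|x|^{d-2}u(x)<\infty .
\end{equation}
In the critical dimension $d=4$ he obtained
\begin{equation}\label{Merle4}
\liminf|x|^2(\log|x|)\,u(x)>0\qquad\text{and}\qquad\lim|x|^2u(x)=0,
\end{equation}
and he conjectured, just after \cite[Theorem 1]{Merle}, that the lower bound gives the true order. Super-Brownian motion does not hit points when $d\geq4$, so the invariance principle does not decide the question. As far as we know, \eqref{Merle5} and \eqref{Merle4} have not been improved since.

By duality, $u$ is also the stationary density of coalescing random walks fed by a source at the origin. That system has been studied non-rigorously through rate equations; see \cite{CRL,Kr15}, and \cite{Kr12} for the annihilating version. For hitting probabilities and ranges of critical branching random walks, see \cite{LL1,LL2,Zhu1,Zhu3}. Those proofs use the independence of different subtrees, which has no exact counterpart in the voter model.

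Here we prove Merle's conjecture and identify the constant. The argument applies in all transient dimensions, and also to long-range kernels. It gives (i) the exact asymptotics of $u$ above, at and below the critical dimension; (ii) a strong law for the number of different opinions held by one voter; (iii) the exact tail of $|\cR|$ when $d\geq4$ and the variance is finite.

\subsection{Main results}

Let $\hat p(\lambda):=\sum_xp(x)\cos(\lambda\cdot x)$. We work under the following assumption.
\begin{itemize}
\item[{\bf(H)}] There are $\alpha\in(0,2]$ with $\alpha<d$ and $D\in(0,\infty)$ such that
\[
\lim_{\lambda\to0}\frac{1-\hat p(\lambda)}{|\lambda|^\alpha}=D\qquad\text{and}\qquad\sup_{x}|x|^{d+\alpha}p(x)<\infty .
\]
\end{itemize}
When $\alpha=2$, the first condition says that $p$ has covariance $\sigma^2I$ with $\sigma^2=2D$, and the second follows from a finite moment of order $d+2$. Hence {\bf(H)} covers all the kernels of \cite{Merle} in $d\geq3$. When $\alpha<2\wedge d$, {\bf(H)} holds if $p(x)\sim c|x|^{-d-\alpha}$. Since $\alpha<d$, we have $\gamma>0$. Define
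\begin{equation}\label{constants}
C_1:=\frac{\Gamma(\frac{d-\alpha}2)}{2^\alpha\pi^{d/2}\Gamma(\frac\alpha2)D}
\qquad\text{and, if } d<2\alpha,\qquad
C_2:=\frac{2^\alpha\,\Gamma(\alpha)\,\Gamma(\frac{d-\alpha}2)\,D}{\Gamma(\frac\alpha2)\,|\Gamma(\frac d2-\alpha)|\,\gamma}.
\end{equation}

We begin with the hitting probability.

\begin{theorem}\label{t1}
Suppose that {\bf(H)} holds.

(i) If $d>2\alpha$, then there is $\kappa\in(0,\gamma]$ such that
\[
\lim_{|x|\to\infty}|x|^{d-\alpha}\,\PP(x\in\cR)=\kappa C_1 .
\]

(ii) If $d=2\alpha$, then
\[
\lim_{|x|\to\infty}|x|^{\alpha}(\log|x|)\,\PP(x\in\cR)=\frac{2^{\alpha-1}\Gamma(\alpha)D}{\gamma}.
\]
In particular, for $\alpha=2$ and $d=4$ the limit is $\sigma^2/\gamma$.

(iii) If $d<2\alpha$, then
\[
\lim_{|x|\to\infty}|x|^{\alpha}\,\PP(x\in\cR)=C_2 .
\]
\end{theorem}

\begin{remark}
Part (ii) contains Merle's conjecture, and part (i) turns \eqref{Merle5} into a limit. The constant $\kappa$ is the non-collision probability defined in \eqref{def-f}. The case $\alpha=2$, $d=3$ of part (iii) is Merle's result \eqref{Merle3} under a weaker moment assumption.
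\end{remark}

The next result concerns the opinions held by the voter at the origin. Let
\[
\cO_t:=\{\zeta_s(0):s\leq t\},\qquad N_t:=|\cO_t| .
\]

\begin{theorem}\label{t2}
Suppose that {\bf(H)} holds. Then $N_t/\EE N_t\to1$ almost surely and in $L^2$ as $t\to\infty$, and
\[
\EE N_t=\EE|\cR_t|\sim
\begin{cases}
\kappa t,& d>2\alpha,\\[1mm]
\dfrac{(4\pi)^\alpha\Gamma(\alpha+1)D^2}{2\gamma}\,\dfrac{t}{\log t},& d=2\alpha,\\[3mm]
C_3\,t^{d/\alpha-1},& d<2\alpha,
\end{cases}
\]
for some $C_3\in(0,\infty)$. In particular, $N_t\sim4\pi^2\sigma^4t/(\gamma\log t)$ almost surely if $\alpha=2$ and $d=4$.
\end{theorem}

\begin{remark}
For fixed $t$, $N_t$ has the law of the number of particles in the coalescing system with a source. For $\alpha=2$, the orders $t$, $t/\log t$ and $\sqrt t$ are those predicted by the rate equations. The constant $C_3$ is the mass at time $1$ of a singular solution of $\partial_tU=-D(-\Delta)^{\alpha/2}U-\gamma U^2$; see Section \ref{s:t2}.
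\end{remark}

Finally, we give the tail of the size of the range.

\begin{theorem}\label{t3}
Suppose that {\bf(H)} holds with $\alpha=2$. Then, as $m\to\infty$,
\[
\PP(|\cR|>m)\sim\frac{\sigma^2}{\gamma}\sqrt{\frac{8\pi}{m\log m}}\quad\text{if }d=4,
\qquad\quad
\PP(|\cR|>m)\sim\sqrt{\frac{\kappa}{\pi\gamma m}}\quad\text{if }d\geq5 .
\]
\end{theorem}

\begin{remark}
Our plan comes from the work of Hou, Jiang, Ren and Song \cite{HJRS} on the maximum of a branching stable process, which builds on Lalley and Shao \cite{LS}. They write a nonlinear equation for the hitting probability and study the solution on the length scale set by its own size, which is $u^{-1/\alpha}$ for a quadratic nonlinearity. This is done before the order of $u$ is known. They then deduce the order, and identify all scaling limits by a Feynman--Kac formula and a uniqueness statement for a singular boundary problem.

For the voter model the equation is not closed, because its nonlinear term is a pair correlation. We show in Proposition \ref{p:closure} that regularity on the intrinsic scale is enough to replace this term by $\gamma u^2$. Van den Berg and Kesten \cite{BK} justified a replacement of this kind, by a variance estimate, for spatially homogeneous coalescing walks, and we use their idea too. When $d\geq2\alpha$, the part of the Feynman--Kac functional is played by a walk killed on meeting the coalescing system.
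\end{remark}

From now on {\bf(H)} is in force. The letters $c,C$ denote positive constants that may change from line to line. They depend only on $p$ and on test functions that have been fixed. We write $B_r$ for the closed ball of radius $r$ about $0$, and $[y]$ for a lattice point nearest to $y\in\R^d$.

\section{An evolution equation for $\PP(x\in\cR_t)$}

\subsection{Random walk estimates}

Let $(S_t,\bP_x)$ be the rate one random walk with step law $p$. Its generator is $Lf=p*f-f$, and we write $p_t(x):=\bP_0(S_t=x)$. Let $(X_t,\bP_y)$ be the L\'evy process in $\R^d$ with generator $\cL:=-D(-\Delta)^{\alpha/2}$. Its density $g_t$ is strictly positive, and its Green function is
\[
g(y):=\int_0^\infty g_t(y)\dd t=C_1|y|^{\alpha-d}.
\]
We have $1-\hat p(\lambda)\geq c|\lambda|^\alpha$ on $[-\pi,\pi]^d$, so Fourier inversion gives
\begin{equation}\label{LLT}
\sup_xp_t(x)\leq C(1+t)^{-d/\alpha},\qquad
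\lim_{t\to\infty}\sup_x\big|t^{d/\alpha}p_t(x)-g_1(t^{-1/\alpha}x)\big|=0 .
\end{equation}
By the bound on $p$ if $\alpha<2$, and by the finiteness of the variance if $\alpha=2$,
\begin{equation}\label{trunc}
\sum_zp(z)\min\{1,|z|^2/r^2\}\leq Cr^{-\alpha},\qquad r>0 .
\end{equation}
For $\phi\in C_c^\infty(\R^d)$ and $r\geq1$, put $\phi_r(x):=\phi(x/r)$. Then
\begin{equation}\label{test}
|r^\alpha L\phi_r(x)|\leq C\Big(1+\frac{|x|}r\Big)^{-d-\alpha},\qquad
\lim_{r\to\infty}\sup_x\big|r^\alpha L\phi_r(x)-\cL\phi(x/r)\big|=0 .
\end{equation}
Indeed, Taylor's formula, the symmetry of $p$ and \eqref{trunc} give $|L\phi_r|\leq Cr^{-\alpha}$. If $\phi$ is supported in $B_K$ and $|x|\geq2Kr$, then $|L\phi_r(x)|\leq Cr^d|x|^{-d-\alpha}$. The limit follows from the Fourier representation of $\phi$ and dominated convergence. We fix once and for all a smooth radial function $\psi$ with $1_{B_1}\leq\psi\leq1_{B_2}$.

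\begin{lemma}\label{l:killed}
Let $S$ be the random walk, Markov with respect to some filtration, and suppose that either $S_0=0$ or $S_0$ has law $p$. Let $\varrho$ be a stopping time, $\bar n(t):=1+\bE[t\wedge\varrho]$ and $\tau_r:=\inf\{s\geq0:|S_s|>r\}$. Then for $t\geq0$, $r>0$ and $x\neq0$,
\[
\text{(i)}\quad\bP(\tau_r\leq t\wedge\varrho)\leq C\bar n(t)r^{-\alpha},\qquad\quad
\text{(ii)}\quad\bP(S_t=x,\ \varrho>t)\leq C\bar n(t)|x|^{-d-\alpha}.
\]
\end{lemma}

\begin{proof}
Part (i) is trivial for $r<2$. For $r\geq2$, apply Dynkin's formula to $1-\psi_{r/2}$ at time $t\wedge\varrho\wedge\tau_r$. This function equals $1$ outside $B_r$. Its initial mean and its image under $L$ are both $O(r^{-\alpha})$, by \eqref{trunc} and \eqref{test}. This gives (i).

For (ii), let $H(r):=\sup\{p_s(y):s\geq0,\ |y|\geq r\}$ and $\tau:=\tau_{|x|/4}$. Regard $S_0$ as a jump from the origin made at time $0$. On the event in (ii) we have $\tau\leq t\wedge\varrho$. By (i) and the strong Markov property, the part of this event where $|S_\tau|\leq|x|/2$ has probability at most $C\bar n(t)|x|^{-\alpha}H(|x|/2)$. On the remaining part, $S$ makes a jump longer than $|x|/4$ by time $t\wedge\varrho$. By the compensation formula, this part has probability at most
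\[
\sum_{|z|>|x|/4}p(z)\Big(p_t(x-z)+\bE\int_0^{t\wedge\varrho}p_{t-s}(x-S_s-z)\dd s\Big)\leq\bar n(t)\sup_{|z|>|x|/4}p(z).
\]
Therefore
\begin{equation}\label{boot}
\bP(S_t=x,\ \varrho>t)\leq C\bar n(t)|x|^{-\alpha}\big(|x|^{-d}+H(|x|/2)\big).
\end{equation}
Let $\varepsilon r^\alpha\geq1$ and $|x|\geq r$. We bound $p_t(x)$ by \eqref{boot}, with $S_0=0$ and $\varrho=\infty$, if $t\leq\varepsilon r^\alpha$, and by \eqref{LLT} otherwise. This gives $H(r)\leq C_\varepsilon r^{-d}+C\varepsilon H(r/2)$. For a fixed small $\varepsilon$ we get $r^dH(r)\leq C+\frac12(r/2)^dH(r/2)$ for all large $r$. Since $H\leq1$, it follows that $H(r)\leq Cr^{-d}$. Now \eqref{boot} gives (ii).
\end{proof}

\subsection{Duality and the equation}

We use the graphical construction, in which $x$ copies $y$ at the points of a Poisson process of rate $p(y-x)$, independently over ordered pairs. Tracing the opinion at $(x,t)$ backwards in time gives its ancestral line. Ancestral lines are coalescing random walks with generator $L$. The process $|\xi^0_t|$ jumps by $+1$ and by $-1$ at equal rates, each at most $|\xi^0_t|$. Hence
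\begin{equation}\label{mass}
\EE|\xi^0_t|=1,\qquad\EE|\xi^0_t|^2\leq1+2t .
\end{equation}

Different opinions are negatively correlated. Inequalities of this type go back to Arratia \cite{Arratia}; see also \cite{BK}. We prove the form that we need.

\begin{lemma}\label{l:neg}
Let $x_1,\dots,x_k$ be distinct sites, let $y_1,\dots,y_k$ be any sites, and let $I_1,\dots,I_k\subset[0,\infty)$ be compact intervals. The events $E_i:=\{y_i\in\xi^{x_i}_s\text{ for some }s\in I_i\}$ satisfy
\[
\PP(E_1\cap\dots\cap E_k)\leq\PP(E_1)\cdots\PP(E_k).
\]
\end{lemma}

\begin{proof}
Let $Q_t$ be the semigroup of the chain $\xi^A_t:=\bigcup_{x\in A}\xi^x_t$ on finite sets. It preserves increasing functions. Let $A_1,\dots,A_k$ be disjoint finite sets, let $\varphi_1,\dots,\varphi_k$ be bounded, non-negative and increasing, and put $h_i(s):=Q_{t-s}\varphi_i(\xi^{A_i}_s)$ for $s\leq t$. Each $h_i$ is a bounded non-negative martingale.

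One update changes at most two of the sets $\xi^{A_i}$. If it changes two, then one grows and the other shrinks. So the jump of $\prod_ih_i$ equals $\sum_i\Delta h_i\prod_{l\neq i}h_l$, plus possibly one term $\Delta h_i\Delta h_j\prod_{l\neq i,j}h_l\leq0$. The total jump rate is at most $2\sum_i|\xi^{A_i}_s|$, which has constant mean. Hence $\prod_ih_i$ is a supermartingale, and
\[
\EE\prod_i\varphi_i(\xi^{A_i}_t)\leq\prod_iQ_t\varphi_i(A_i).
\]
Now let $\Phi_i$ be a bounded non-negative increasing function of $(\xi^{x_i}_{t_1},\dots,\xi^{x_i}_{t_m})$. Using the last display and the Markov property to remove the times one by one, starting with the largest, we get $\EE\prod_i\Phi_i\leq\prod_i\EE\Phi_i$. This proves the lemma with each $I_i$ replaced by a finite subset. The general case follows by right-continuity and monotone convergence.
\end{proof}

By translation and reflection invariance,
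\[
u_t(x):=\PP(x\in\cR_t)=\PP(x\in\cO_t),\qquad n(t):=\sum_xu_t(x)=\EE|\cR_t|=\EE N_t .
\]
Define
\[
v_t(x,y):=\PP(x,y\in\cO_t)1_{\{x\neq y\}},\qquad q_t(x):=\sum_yp(y-x)v_t(x,y).
\]
These functions increase with $t$. We extend them to $t=\infty$ by taking limits, so that $u_\infty=u$, and write $q:=q_\infty$. By Lemma \ref{l:neg}, $v_t(x,y)\leq u_t(x)u_t(y)$.

Fix $t$. For $s\leq t$, let $\eta_s$ be the set of positions at time $t-s$ of the ancestral lines of the points of $\{0\}\times[t-s,t]$. Then $\eta_t=\cO_t$. Moreover, $\eta$ is the Markov chain on finite sets that starts from $\{0\}$ and has transitions
\begin{equation}\label{source}
\eta\longrightarrow(\eta\setminus\{x\})\cup\{y,0\}\quad\text{at rate }p(y-x),\qquad x\in\eta,\ y\in\Z^d .
\end{equation}
This is the coalescing system with a source. Run this chain for all time, and let $S$ be an independent random walk with $S_0$ of law $p$. Put $\varrho:=\inf\{s:S_s\in\eta_s\}$ and
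\begin{equation}\label{def-f}
f_t(x):=\bP(S_t=x,\ \varrho>t),\qquad F(t):=\bP(\varrho>t),\qquad\kappa:=\bP(\varrho=\infty).
\end{equation}
Since $0\in\eta_s$ for all $s$, we have $\kappa\leq\gamma$.

\begin{proposition}\label{p:eq}
For all $t\geq0$ and $x\in\Z^d$,
\begin{equation}\label{eq-u}
\partial_tu_t(x)=f_t(x)=Lu_t(x)-q_t(x)+1_{\{x=0\}} .
\end{equation}
For distinct $x,y\neq0$,
\begin{equation}\label{eq-v}
\partial_tv_t(x,y)=(L_x+L_y)v_t(x,y)-R_t(x,y),
\end{equation}
where $0\leq R_t(x,y)\leq u(x)u(y)\big(p*u(x)+p*u(y)\big)$.
\end{proposition}

\begin{proof}
We use the forward equations of the chain \eqref{source}. An occupied site $x\neq0$ is vacated at rate $1$. A vacant one is filled at rate $\sum_{y\in\eta}p(x-y)$. Hence
\[
\partial_tu_t(x)=-u_t(x)+\sum_yp(x-y)\big(u_t(y)-v_t(x,y)\big)=Lu_t(x)-q_t(x).
\]
At $x=0$ all three members of \eqref{eq-u} vanish, because $u_t(0)=1$ and $q_t(0)=p*u_t(0)$.

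Similarly, the event $\{x,y\in\eta\}$ is destroyed at rate $2$. It is created when exactly one of $x,y$ is occupied and the other is filled from a third site. Since $v_t$ vanishes on the diagonal, this gives \eqref{eq-v} with
\[
R_t(x,y)=\sum_{z\neq x,y}\big(p(z-x)+p(z-y)\big)\PP(x,y,z\in\cO_t).
\]
The bound on $R_t$ follows from Lemma \ref{l:neg}.

Finally, let $x\neq0$, and decompose $\{x\in\cO_t\}$ according to the first time at which the origin adopts opinion $x$. The compensation formula gives
\[
u_t(x)=\int_0^t\sum_zp(z)\,\PP\big(\zeta_s(z)=x,\ x\notin\cO_s\big)\dd s .
\]
The ancestral line of $(z,s)$ ends outside $\cO_s$ if and only if it never meets the system $\eta$ traced back from time $s$. Until they meet, the two use disjoint Poisson processes. So the integrand equals $f_s(x)$, which is continuous in $s$.
\end{proof}

Summing \eqref{eq-u} over $x$, we obtain
\begin{equation}\label{eq-n}
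n(t)=1+\int_0^tF(s)\dd s,\qquad F(t)=1-\sum_xq_t(x).
\end{equation}
Since $F$ is non-increasing, $n$ is concave, $n(t)/t$ decreases to $\kappa$, and $tF(t)\leq n(t)\leq1+t$.

\subsection{A priori bounds and closure of the equation}

\begin{lemma}\label{l:n}
For all $t>0$ and $x\in\Z^d$,
\begin{gather}
n(t)\geq ct\Big(\int_0^t(1+s)^{1-d/\alpha}\dd s\Big)^{-1},\label{n-lower}\\
u(x)-u_t(x)\leq\PP\big(\zeta_s(0)=x\text{ for some }s\geq t\big)\leq Cn(t)t^{-d/\alpha}.\label{late}
\end{gather}
In particular $n(t)\to\infty$, and $\kappa>0$ if $d>2\alpha$.
\end{lemma}

\begin{proof}
Let $l(x):=\int_0^t1_{\{\zeta_s(0)=x\}}\dd s$. Since $\sum_{x\in\cO_t}l(x)=t$, the Cauchy--Schwarz inequality gives
\[
t^2\leq n(t)\,\EE\sum_xl(x)^2=2n(t)\int_0^t\!\!\int_0^{t-s}\PP\big(\zeta_s(0)=\zeta_{s+h}(0)\big)\dd h\dd s .
\]
Two independent walks started from $0$ and $y$ meet with probability at most $\int_0^\infty p_{s'}(y)\dd s'$. At time $s$, the ancestral line of $(0,s+h)$ has law $p_h$. So the integrand is at most $\int_h^\infty p_{s'}(0)\dd s'\leq C(1+h)^{1-d/\alpha}$, and \eqref{n-lower} follows.

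The ancestors at time $t$ of the points of $\{0\}\times[t,2t]$ form a copy of $\cO_t$ that is independent of $\zeta_t$. Hence
\[
\PP\big(\zeta_s(0)=x\text{ for some }s\in[t,2t]\big)\leq\sum_yu_t(y)p_t(x-y)\leq Cn(t)t^{-d/\alpha}.
\]
Replace $t$ by $2^kt$ and sum over $k\geq0$, using $n(2^kt)\leq2^kn(t)$ and $d>\alpha$. This gives \eqref{late}.
\end{proof}

The order of $n$ is not yet known, so we express our bounds in terms of $n$ itself. Put
\[
b(r):=n(r^\alpha)r^{-d},\qquad V(r):=\sum_{|x|\leq r}u(x).
\]
The function $b$ is decreasing, $b(\varepsilon r)\leq\varepsilon^{-d}b(r)$ for $\varepsilon\leq1$, and $b(r)\leq2r^{\alpha-d}$ for $r\geq1$.

\begin{lemma}\label{l:apriori}
For all $t\geq0$, $x\neq0$ and $r\geq1$,
\begin{gather}
f_t(x)\leq Cb(|x|)|x|^{-\alpha}\big(1+t|x|^{-\alpha}\big)^{-d/\alpha},\qquad u_t(x)\leq Ctn(t)|x|^{-d-\alpha},\label{f-bound}\\
cn(r^\alpha)\leq V(r)\leq Cn(r^\alpha),\label{V-bound}\\
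u(x)+p*u(x)\leq Cb(|x|),\qquad q(x)\leq Cb(|x|)^2 .\label{u-bound}
\end{gather}
\end{lemma}

\begin{proof}
For the stopping time in \eqref{def-f} we have $\bar n=n$. So Lemma \ref{l:killed}(ii) gives $f_t(x)\leq Cn(t)|x|^{-d-\alpha}$. This implies the second bound in \eqref{f-bound}, and the first one when $t\leq|x|^\alpha$. For $t\geq|x|^\alpha$, the Markov property at time $t/2$ gives
\[
f_t(x)\leq CF(t/2)t^{-d/\alpha}\leq C\frac{n(t)}t\,t^{-d/\alpha}\leq C\frac{n(|x|^\alpha)}{|x|^\alpha}\,t^{-d/\alpha},
\]
which completes the proof of \eqref{f-bound}.

The upper bound in \eqref{V-bound} follows by summing \eqref{late} over $B_r$ with $t=r^\alpha$. By \eqref{f-bound}, $n(t)\leq V(r)+Ctn(t)r^{-\alpha}$. Taking $t=\varepsilon r^\alpha$ with a fixed small $\varepsilon$, we get $V(r)\geq n(\varepsilon r^\alpha)/2\geq\varepsilon n(r^\alpha)/2$.

Integrating the first bound in \eqref{f-bound} over $t$ gives $u(x)\leq Cb(|x|)$. Splitting the sum $\sum_yp(x-y)u(y)$ at $|y|=|x|/2$, we then get
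\[
p*u(x)\leq Cb(|x|)+C|x|^{-d-\alpha}V(|x|)\leq Cb(|x|).
\]
Finally, $q\leq u\cdot(p*u)$.
\end{proof}

Letting $t\to\infty$ in \eqref{eq-u}, we obtain the stationary equation
\begin{equation}\label{eq-stat}
Lu=q-1_{\{0\}} .
\end{equation}
At distance $r$ from the origin, the intrinsic length scale of \eqref{eq-u} and \eqref{eq-stat} is
\[
\ell(r):=\min\{r,\ b(r)^{-1/\alpha}\}.
\]
The next result is the key step. Its proof uses only the results above and is given in Section \ref{s:closure}.

\begin{proposition}\label{p:closure}
(i) Let $\omega(r,\delta)$ be the supremum of $|u_t(x)-u_t(x')|/b(r)$ over all $t\in[0,\infty]$ and all $x,x'$ with $|x|,|x'|\geq r/2$ and $|x-x'|\leq\delta\ell(r)$. Then
\[
\lim_{\delta\downarrow0}\limsup_{r\to\infty}\omega(r,\delta)=0 .
\]

(ii) As $|x|\to\infty$,
\[
\sup_{t\in[0,\infty]}\big|q_t(x)-\gamma u_t(x)^2\big|=o\big(b(|x|)^2\big).
\]
\end{proposition}

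\section{Proof of Theorem \ref{t1}}

\subsection{The case $d\geq2\alpha$}

In this case $b(r)\leq2r^{-\alpha}$ for $r\geq1$, so $\ell(r)$ is comparable to $r$.

\begin{lemma}\label{l:slow}
If $d\geq2\alpha$, then $F$ is slowly varying at infinity and $n(t)\sim tF(t)$.
\end{lemma}

\begin{proof}
This is clear if $\kappa>0$. By Lemma \ref{l:n}, we may therefore assume that $d=2\alpha$ and $\kappa=0$. If $x,y\in\cO_{2t}$ but $\{x,y\}\not\subset\cO_t$, then one of the two opinions is held at the origin at some time in $[t,2t]$. By \eqref{eq-n}, Lemma \ref{l:neg} and \eqref{late},
\[
F(t)-F(2t)=\sum_{x,y}p(y-x)\big(v_{2t}(x,y)-v_t(x,y)\big)\leq C\frac{n(t)}{t^2}\,n(2t)\leq C\frac{n(t)^2}{t^2}.
\]
The function $J(t):=n(t)-tF(t)=1+\int_0^t(F(s)-F(t))\dd s$ is positive and non-decreasing. It satisfies
\[
J(2t)-J(t)\leq2t\big(F(t)-F(2t)\big)\leq\varepsilon(t)n(t),\qquad\text{where }\varepsilon(t):=Cn(t)/t\to0 .
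\]
The inequality $n(2t)\geq n(t)+tF(2t)$ can be rewritten as $n(2t)\geq2n(t)-J(2t)$. Put $j:=J/n$. If $j(t)\leq1/2$ and $\varepsilon(t)\leq1/6$, it follows that
\begin{equation}\label{recursion}
j(2t)\leq\frac{j(t)+\varepsilon(t)}{2-j(t)-\varepsilon(t)}\leq\frac34\big(j(t)+\varepsilon(t)\big)\leq\frac12 .
\end{equation}
Note that $1-j(t)=tn'(t)/n(t)$. If $j(t)>1/2$ for all large $t$, then $n(t)=O(\sqrt t)$, whereas \eqref{n-lower} gives $n(t)\geq ct/\log(1+t)$. So there are arbitrarily large $t_0$ with $j(t_0)\leq1/2$. For such a $t_0$, \eqref{recursion} gives $j(2^kt_0)\to0$. For $s\in[t,2t]$ we have $j(s)\leq J(2t)/n(t)\leq2j(2t)$. Hence $j(t)\to0$, that is, $tn'(t)/n(t)\to1$. Thus $n$ is regularly varying with index $1$, and $F(t)\sim n(t)/t$.
\end{proof}

\begin{lemma}\label{l:profile}
If $d\geq2\alpha$, then $W_r(y):=u([ry])/b(r)$ converges to $g(y)$ as $r\to\infty$, locally uniformly on $\R^d\setminus\{0\}$. Consequently,
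\begin{equation}\label{u-F}
u(x)\sim C_1F(|x|^\alpha)\,|x|^{\alpha-d},\qquad|x|\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{u-bound}, and by Proposition \ref{p:closure}(i) applied at radius $\varepsilon r$, the functions $W_r$ are bounded and asymptotically equicontinuous on $\{|y|\geq\varepsilon\}$ for each $\varepsilon>0$. So it is enough to prove that, for $\phi\in C_c^\infty(\R^d\setminus\{0\})$,
\begin{equation}\label{weak}
\frac1{n(r^\alpha)}\sum_xu(x)\phi_r(x)=\frac{r^\alpha}{n(r^\alpha)}\int_0^\infty\bE\big[\phi(S_{sr^\alpha}/r);\ \varrho>sr^\alpha\big]\dd s\longrightarrow\int g\phi .
\end{equation}
The equality here comes from \eqref{eq-u}.

Fix $0<\varepsilon<s$ and $\delta>0$. By Lemma \ref{l:slow}, replacing $\{\varrho>sr^\alpha\}$ by $\{\varrho>\varepsilon r^\alpha\}$ changes the expectation by $o(F(r^\alpha))$. By Lemmas \ref{l:killed}(i) and \ref{l:slow}, for large $r$,
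\[
\bP\big(|S_{\varepsilon r^\alpha}|>\delta r\ \big|\ \varrho>\varepsilon r^\alpha\big)\leq\frac{Cn(\varepsilon r^\alpha)}{(\delta r)^\alpha F(\varepsilon r^\alpha)}\leq C\varepsilon\delta^{-\alpha}.
\]
The increment $(S_{sr^\alpha}-S_{\varepsilon r^\alpha})/r$ is independent of the past at time $\varepsilon r^\alpha$, and its law converges to $g_{s-\varepsilon}(y)\dd y$. Letting $r\to\infty$, then $\varepsilon\downarrow0$, then $\delta\downarrow0$, we get
\[
F(r^\alpha)^{-1}\,\bE\big[\phi(S_{sr^\alpha}/r);\ \varrho>sr^\alpha\big]\longrightarrow\int g_s\phi .
\]
For each $K>1$, the convergence is bounded on $s\in[1/K,K]$. By \eqref{late}, the other values of $s$ contribute to \eqref{weak} at most
\[
\frac{C}{n(r^\alpha)}\Big(n(r^\alpha/K)+r^dn(Kr^\alpha)(Kr^\alpha)^{-d/\alpha}\Big)\longrightarrow C\big(K^{-1}+K^{1-d/\alpha}\big).
\]
Letting $K\to\infty$ proves \eqref{weak}. To get \eqref{u-F}, take $r=|x|$ and note that $b(r)\sim F(r^\alpha)r^{\alpha-d}$.
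\end{proof}

\begin{proof}[Proof of Theorem \ref{t1} for $d\geq2\alpha$]
If $d>2\alpha$, then $F(t)\to\kappa>0$, and (i) follows from \eqref{u-F}.

Let $d=2\alpha$. We compute in two ways the net flux of particles at distance $r$, namely
\[
\Phi(r):=1-\sum_x\psi_r(x)q(x)=-\sum_xu(x)L\psi_r(x).
\]
The equality follows from \eqref{eq-stat} and the symmetry of $L$. The second expression equals
\[
-\frac{n(r^\alpha)}{r^\alpha}\int_{\R^d}W_r(y)\,r^\alpha L\psi_r([ry])\dd y .
\]
On $\{|y|\geq\varepsilon\}$ we pass to the limit by Lemma \ref{l:profile}, \eqref{test} and dominated convergence. For large $r$, \eqref{V-bound} and Lemma \ref{l:slow} give
\[
\int_{B_\varepsilon}W_r\leq\frac{V(2\varepsilon r)}{n(r^\alpha)}\leq C\varepsilon^\alpha .
\]
Since $-\int g\,\cL\psi=\psi(0)=1$, we conclude that
\begin{equation}\label{flux}
\Phi(r)\sim F(r^\alpha).
\end{equation}

Now we use the first expression. The function $\psi_{2r}-\psi_r$ is non-negative and supported in $\{r\leq|x|\leq4r\}$. By Proposition \ref{p:closure}(ii) and Lemma \ref{l:profile},
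\[
\Phi(r)-\Phi(2r)=\sum_x(\psi_{2r}-\psi_r)(x)q(x)\sim\gamma\,b(r)^2r^d\int\big(\psi(y/2)-\psi(y)\big)g(y)^2\dd y .
\]
Here $b(r)^2r^d\sim F(r^\alpha)^2$ and $g(y)^2=C_1^2|y|^{-d}$. By Frullani's formula the integral equals $C_1^2s_d\log2$, where $s_d=2\pi^\alpha/\Gamma(\alpha)$ is the area of the unit sphere. Dividing by $\Phi(r)\Phi(2r)$, and using \eqref{flux} and Lemma \ref{l:slow}, we get
\[
\frac1{\Phi(2r)}-\frac1{\Phi(r)}\longrightarrow\gamma C_1^2s_d\log2 .
\]
Sum this along $r=2^k$ and use \eqref{flux} and the monotonicity of $F$. The result is
\begin{equation}\label{F-crit}
F(r^\alpha)\sim\frac1{\gamma C_1^2s_d\log r}.
\end{equation}
For $d=2\alpha$ we have $C_1=((2\pi)^\alpha D)^{-1}$, so $(C_1s_d)^{-1}=2^{\alpha-1}\Gamma(\alpha)D$. Part (ii) now follows from \eqref{u-F} and \eqref{F-crit}.
\end{proof}

\subsection{The case $\alpha<d<2\alpha$}\label{s:low}

We first find the order of $n$.

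\begin{lemma}\label{l:order}
If $d<2\alpha$, then $ct^{d/\alpha-1}\leq n(t)\leq Ct^{d/\alpha-1}$ for all $t\geq1$.
\end{lemma}

\begin{proof}
The lower bound follows from \eqref{n-lower}. Let $\chi\geq0$ be smooth, equal to $1$ on $\{1\leq|y|\leq2\}$ and supported in $\{1/2\leq|y|\leq3\}$. By \eqref{eq-stat}, \eqref{test} and Lemma \ref{l:apriori},
\[
\sum_x\chi_r(x)q(x)=\sum_xu(x)L\chi_r(x)\leq Cr^{-\alpha}\big(V(r)+b(r)r^d\big).
\]
Recall that $b(r)r^d\leq CV(r)$. The Cauchy--Schwarz inequality and Proposition \ref{p:closure}(ii) give
\[
\big(V(2r)-V(r)\big)^2\leq Cr^d\sum_x\chi_r(x)u(x)^2\leq Cr^{d-\alpha}V(r)+o\big(V(r)^2\big).
\]
Hence, for each $\varepsilon>0$ and all large $r$, $V(2r)\leq(1+\varepsilon)V(r)+C_\varepsilon r^{d-\alpha}$. Choose $\varepsilon$ with $1+\varepsilon<2^{d-\alpha}$ and iterate. This gives $V(r)\leq Cr^{d-\alpha}$, and \eqref{V-bound} completes the proof.
\end{proof}

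Thus $b(r)$ is comparable to $r^{-\alpha}$, and $\ell(r)$ is comparable to $r$. Define
\[
U^{(r)}(t,y):=r^\alpha u_{tr^\alpha}([ry]),\qquad t\in[0,\infty],\ y\neq0 .
\]
By Lemma \ref{l:apriori} and \eqref{late},
\begin{equation}\label{U-bounds}
U^{(r)}(t,y)\leq C|y|^{-\alpha},\qquad0\leq\partial_tU^{(r)}(t,y)\leq C|y|^{-2\alpha},\qquad U^{(r)}(\infty,y)-U^{(r)}(t,y)\leq C/t,
\end{equation}
where the last bound requires $tr^\alpha\geq1$. By these bounds and Proposition \ref{p:closure}(i), every sequence $r_k\to\infty$ has a subsequence along which $U^{(r_k)}$ converges locally uniformly on $[0,\infty]\times(\R^d\setminus\{0\})$ to a continuous function $U$. We call such a $U$ a \emph{limit point}. It satisfies $U(0,\cdot)=0$.

\begin{lemma}\label{l:FK}
Let $U$ be a limit point, $t\in[0,\infty]$, $|y|>\delta>0$ and $\theta=\theta_\delta:=\inf\{s:|X_s|\leq\delta\}$. Then, for finite $s\in[0,t]$,
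\begin{equation}\label{mart}
U(t-s\wedge\theta,X_{s\wedge\theta})-\gamma\int_0^{s\wedge\theta}U(t-s',X_{s'})^2\dd s'
\end{equation}
is a $\bP_y$-martingale, and
\begin{equation}\label{FK}
U(t,y)=\bE_y\Big[\exp\Big\{-\gamma\int_0^{s\wedge\theta}U(t-s',X_{s'})\dd s'\Big\}\,U(t-s\wedge\theta,X_{s\wedge\theta})\Big].
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi\in C_c^\infty(\R^d\setminus\{0\})$. Sum \eqref{eq-u} against $r^{\alpha-d}\phi_r$ and integrate over $[0,tr^\alpha]$. By \eqref{test}, \eqref{U-bounds} and Proposition \ref{p:closure}(ii), we may pass to the limit and get
\[
\int U(t,\cdot)\phi=\int_0^t\Big(\int U(s,\cdot)\cL\phi-\gamma\int U(s,\cdot)^2\phi\Big)\dd s,\qquad t<\infty .
\]
Thus $U$, extended by $0$ to negative times, solves $\partial_tU=\cL U-\gamma U^2$ weakly on $\R\times(\R^d\setminus\{0\})$. In the same way, \eqref{eq-stat} shows that $U(\infty,\cdot)$ is a time-independent weak solution.

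Denote by a subscript $\varepsilon$ the convolution with a standard space-time mollifier of radius $\varepsilon<\delta/2$. The function $U_\varepsilon$ is smooth with bounded derivatives, and $\partial_tU_\varepsilon=\cL U_\varepsilon-\gamma(U^2)_\varepsilon$ on $\{|y|>\delta\}$. By It\^o's formula, \eqref{mart} is a martingale when $U$ and $U^2$ are replaced by $U_\varepsilon$ and $(U^2)_\varepsilon$.

Since $\alpha<d$, we have $U_\varepsilon(\cdot,z)\leq C|z|^{-\alpha}$ uniformly in $\varepsilon$. Also, $(U^2)_\varepsilon$ is uniformly bounded outside $B_\delta$. Landing in $B_{\delta/2}$ at time $\theta$ requires a jump of length at least $\delta/2$, so the compensation formula gives
\[
\bE_y\sup_{s'\leq s}|X_{s'\wedge\theta}|^{-\alpha}\leq(\delta/2)^{-\alpha}+Cs\,\delta^{-d-\alpha}\int_{B_{\delta/2}}|z|^{-\alpha}\dd z<\infty .
\]
In particular $X_{s\wedge\theta}\neq0$ almost surely. Letting $\varepsilon\downarrow0$, we get the first claim by dominated convergence. Integration by parts and the same domination give \eqref{FK}.
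\end{proof}

\begin{proof}[Proof of Theorem \ref{t1} for $d<2\alpha$]
Let $h(y):=|y|^{-\alpha}$. The classical formula for the fractional Laplacian of a power (see, for instance, \cite{Kw}) gives
\[
(-\Delta)^{\alpha/2}h(y)=\frac{2^\alpha\Gamma(\alpha)\Gamma(\frac{d-\alpha}2)}{\Gamma(\frac\alpha2)\Gamma(\frac d2-\alpha)}\,|y|^{-2\alpha},\qquad y\neq0 .
\]
Since $\frac d2-\alpha\in(-1,0)$, this says that $\cL h=\gamma C_2h^2$. So $C_2h$ is a time-independent solution, and the proof of Lemma \ref{l:FK} applies to it.

Let $a<\infty$ be either the upper or the lower limit of $|x|^\alpha u(x)$. Choose $x_k\to\infty$ along which this limit is attained, such that $x_k/|x_k|\to e$ and $U^{(|x_k|)}$ converges to a limit point $U$. Put $W:=U(\infty,\cdot)$. Then $W(e)=ah(e)$. Moreover $W\leq ah$ everywhere in the case of the upper limit, and $W\geq ah$ everywhere in the case of the lower limit. By \eqref{mart} with $\delta=1/2$,
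\[
\frac1s\,\bE_e\big[(ah-W)(X_{s\wedge\theta})\big]=\frac\gamma s\,\bE_e\int_0^{s\wedge\theta}(aC_2h^2-W^2)(X_{s'})\dd s'\ \xrightarrow[s\downarrow0]{}\ \gamma a(C_2-a).
\]
Hence the upper limit is at most $C_2$, and the lower limit is either at least $C_2$ or equal to $0$.

Suppose that the lower limit is $0$, so that $W(e)=0$. By \eqref{FK}, $W(X_1)=0$ almost surely on $\{\theta_\delta>1\}$, for every $\delta<1$. Since $g$ is excessive for $X$, $\bP_e(\theta_\delta<\infty)\leq\delta^{d-\alpha}$. Letting $\delta\downarrow0$ and using $g_1>0$, we get $W\equiv0$. On the other hand, \eqref{V-bound} and Lemma \ref{l:order} give
\[
\int_{B_2}U^{(r)}(\infty,y)\dd y\geq r^{\alpha-d}V(r)\geq c
\]
for large $r$. By \eqref{U-bounds} and dominated convergence, $\int_{B_2}W\geq c$. This contradiction proves (iii).
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s:t2}

\begin{lemma}\label{l:unique}
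If $d<2\alpha$, then the family $U^{(r)}$ of Section \ref{s:low} has only one limit point.
\end{lemma}

\begin{proof}
Let $U_1,U_2$ be limit points. By Theorem \ref{t1}(iii) and \eqref{U-bounds},
\[
C_2|y|^{-\alpha}-C/t\leq U_i(t,y)\leq C_2|y|^{-\alpha}.
\]
Fix $\varepsilon>0$, and put $\widetilde U(t,y):=(1+\varepsilon)U_2(t+\varepsilon,y)$ and $\Lambda:=U_1-\widetilde U$. Then $\Lambda(0,\cdot)\leq0$. By the last display, there is $\delta>0$ such that $\Lambda(t,y)\leq0$ for all $t\geq0$ and $0<|y|\leq\delta$.

Let $|y|>\delta$ and $t<\infty$. By Lemma \ref{l:FK}, the process $\Lambda(t-s,X_s)$ stopped at $\theta=\theta_\delta$ is a martingale plus a drift of density
\[
\gamma\big(U_1^2-(1+\varepsilon)^{-1}\widetilde U^2\big)\geq\gamma(U_1+\widetilde U)\Lambda .
\]
The function $U_1+\widetilde U$ is bounded outside $B_\delta$. Integrating by parts as for \eqref{FK}, we obtain
\[
\Lambda(t,y)\leq\bE_y\Big[\exp\Big\{-\gamma\int_0^{t\wedge\theta}(U_1+\widetilde U)(t-s,X_s)\dd s\Big\}\,\Lambda(t-t\wedge\theta,X_{t\wedge\theta})\Big]\leq0 .
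\]
Letting $\varepsilon\downarrow0$ gives $U_1\leq U_2$. By symmetry, $U_1=U_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
If $d>2\alpha$, then $n(t)\sim\kappa t$ by \eqref{eq-n}. If $d=2\alpha$, then Lemma \ref{l:slow} and \eqref{F-crit} give
\[
n(t)\sim\frac{\alpha}{\gamma C_1^2s_d}\,\frac t{\log t}=\frac{(4\pi)^\alpha\Gamma(\alpha+1)D^2}{2\gamma}\,\frac t{\log t}.
\]
If $d<2\alpha$, let $U$ be the unique limit point. By \eqref{U-bounds}, \eqref{f-bound} and Lemma \ref{l:order}, we have $U^{(r)}(1,y)\leq C\min\{|y|^{-\alpha},|y|^{-d-\alpha}\}$ for large $r$. Hence
\[
r^{\alpha-d}n(r^\alpha)=\int U^{(r)}(1,y)\dd y\longrightarrow C_3:=\int U(1,y)\dd y,
\]
and $C_3\in(0,\infty)$ by Lemma \ref{l:order}.

In all cases, Lemma \ref{l:neg} gives $\operatorname{Var}N_t\leq n(t)$, so $N_t/n(t)\to1$ in $L^2$. Choose $t_k$ with $n(t_k)=k^2$. By Chebyshev's inequality and the Borel--Cantelli lemma, $N_{t_k}/k^2\to1$ almost surely. Since $N_t$ and $n(t)$ are non-decreasing, $N_t/n(t)\to1$ almost surely.
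\end{proof}

\section{Proof of Theorem \ref{t3}}

In this section $\alpha=2$ and $d\geq4$, so $n$ is regularly varying with index $1$ by Lemma \ref{l:slow}. We will show that a large range is close to a deterministic multiple of $\int|\xi^0_s|\dd s$.

Let $\NN$ be the excursion measure of the Feller diffusion $(Z_s)$ with branching mechanism $\gamma\lambda^2$. Under $\NN$ the path $Z$ is continuous and is absorbed at $0$ in finite time. For $s,a>0$,
\begin{equation}\label{Feller}
\NN(Z_s>0)=\frac1{\gamma s},\qquad\NN(Z_s)=1,\qquad\NN\Big(\int_0^\infty Z_{s'}\dd s'>a\Big)=\frac1{\sqrt{\pi\gamma a}} .
\end{equation}
The last identity is the inversion of the standard formula $\NN(1-e^{-\lambda\int Z})=\sqrt{\lambda/\gamma}$. Besides \eqref{survival}, we use the following consequence of \cite[Theorem 4]{BCL}, which holds for symmetric irreducible kernels with covariance $\sigma^2I$ in $d\geq3$: for each $s_0>0$, the finite-dimensional distributions of $(|\xi^0_{st}|/t)_{s>0}$, conditioned on $\xi^0_{s_0t}\neq\emptyset$, converge as $t\to\infty$ to those of $Z$ under $\NN(\,\cdot\mid Z_{s_0}>0)$.

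Write $Y_t:=|\cR_t|$ and fix a block length $h>0$. Let $Y^{x,j}$ be the number of sites occupied during $[jh,(j+1)h]$ by the descendants of $(x,jh)$, and put
\[
Y^{(j)}:=\sum_{x\in\xi^0_{jh}}Y^{x,j}.
\]
Each $Y^{x,j}$ has the law of $Y_h$. For fixed $j$, these variables are independent of the $\sigma$-field $\mathcal F_{jh}$ of the graphical construction up to time $jh$. By Lemma \ref{l:neg}, they have non-positive covariances. Hence
\begin{equation}\label{blocks}
Y_{kh}\leq\sum_{j<k}Y^{(j)},\qquad\EE[Y^{(j)}\mid\mathcal F_{jh}]=n(h)|\xi^0_{jh}|,\qquad\operatorname{Var}(Y^{(j)}\mid\mathcal F_{jh})\leq|\xi^0_{jh}|\,\EE Y_h^2 .
\end{equation}

\begin{lemma}\label{l:second}
For all $h\geq1$, $\EE Y_h^2\leq Chn(h)^2$.
\end{lemma}

\begin{proof}
Comparison with a Yule process shows that $\EE Y_1^2<\infty$. By \eqref{blocks} and \eqref{mass}, for $h\geq1$,
\[
\|Y_{2h}\|_2\leq\|Y_h\|_2+\|Y^{(1)}\|_2\leq2\|Y_h\|_2+\sqrt{3h}\,n(h).
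\]
So the numbers $a_k:=\|Y_{2^k}\|_2/(2^{k/2}n(2^k))$ satisfy
\[
a_{k+1}\leq\frac{\sqrt2\,n(2^k)}{n(2^{k+1})}\,(a_k+1).
\]
The fraction tends to $2^{-1/2}$, so $(a_k)$ is bounded. The lemma follows by monotonicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Fix an integer $K\geq2$ and $\varepsilon>0$. For large $t$, take $K^2$ blocks of length $h=t/K$. By \eqref{survival},
\[
\PP(|\cR|\neq Y_{Kt})\leq\PP(\xi^0_{Kt}\neq\emptyset)\leq\frac C{Kt}.
\]
By \eqref{blocks} and \eqref{mass}, the variable $\sum_{j<K^2}Y^{(j)}-Y_{Kt}$ is non-negative and has mean $K^2n(t/K)-n(Kt)=o(n(t))$. Hence
\[
\PP\Big(\sum_{j<K^2}Y^{(j)}-Y_{Kt}>\varepsilon tn(t)\Big)=o(1/t).
\]
The variables $Y^{(j)}-n(h)|\xi^0_{jh}|$ are martingale differences. By \eqref{blocks} and Lemma \ref{l:second}, for large $t$,
\[
\PP\Big(\Big|\sum_{j<K^2}\big(Y^{(j)}-n(h)|\xi^0_{jh}|\big)\Big|>\varepsilon tn(t)\Big)\leq\frac{CK^2hn(h)^2}{\varepsilon^2t^2n(t)^2}\leq\frac C{\varepsilon^2Kt}.
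\]
Put $\Sigma_{t,K}:=\frac{n(h)}{tn(t)}\sum_{j<K^2}|\xi^0_{jh}|$. The last three displays show that
\begin{equation}\label{approx}
\lim_{K\to\infty}\limsup_{t\to\infty}\ t\,\PP\Big(\Big|\frac{|\cR|}{tn(t)}-\Sigma_{t,K}\Big|>2\varepsilon\Big)=0 .
\end{equation}

Let $\Sigma_K:=K^{-1}\sum_{j=1}^{K^2-1}Z_{j/K}$. We have $n(h)/n(t)\to1/K$. Also, for $a>0$ and large $t$, the event $\{\Sigma_{t,K}>a\}$ forces $\xi^0_{t/K}\neq\emptyset$. By \eqref{survival}, \eqref{Feller} and the convergence quoted above,
\[
\lim_{t\to\infty}t\,\PP(\Sigma_{t,K}>a)=\NN(\Sigma_K>a)
\]
for all $K$ and all $a>0$ outside a countable set. Next, $\Sigma_K\to\int_0^\infty Z_s\dd s$ holds $\NN$-almost everywhere. For $\delta>0$ the set $\{Z_\delta>0\}$ has finite measure, and $\NN(\Sigma_K>a,\ Z_\delta=0)\leq\delta/a$ by Markov's inequality. Therefore $\NN(\Sigma_K>a)\to(\pi\gamma a)^{-1/2}$ as $K\to\infty$. Using \eqref{approx} with values of $a$ close to $1$ on either side, we conclude that
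\[
\lim_{t\to\infty}t\,\PP\big(|\cR|>tn(t)\big)=(\pi\gamma)^{-1/2}.
\]

Given $m$, define $t$ by $tn(t)=m$. Then $m\sim t^2F(t)$ and $\log t\sim\frac12\log m$, so
\[
\PP(|\cR|>m)\sim\sqrt{\frac{F(t)}{\pi\gamma m}} .
\]
If $d\geq5$, then $F(t)\to\kappa$. If $d=4$, then \eqref{F-crit} gives $F(t)\sim4\pi^2\sigma^4/(\gamma\log t)\sim8\pi^2\sigma^4/(\gamma\log m)$. This proves the theorem.
\end{proof}

\section{Proof of Proposition \ref{p:closure}}\label{s:closure}

By monotone convergence it is enough to consider finite $t$. All estimates below are uniform in $t$. Let $r$ be large, and write $b=b(r)$ and $\ell=\ell(r)$. Since $b\to0$, $n(r^\alpha)\to\infty$ and $d>\alpha$,
\begin{equation}\label{many}
\ell\to\infty,\qquad b\ell^d=\min\{n(r^\alpha),\ b^{1-d/\alpha}\}\to\infty .
\end{equation}
Also $r^{-\alpha}+b\leq2\ell^{-\alpha}$. By Lemma \ref{l:apriori} and \eqref{eq-u}, for $|y|>r/8$,
\begin{equation}\label{local}
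u(y)+p*u(y)\leq Cb,\qquad0\leq\partial_tu_t(y)\leq Cb\ell^{-\alpha},\qquad0\leq Lu_t(y)\leq Cb\ell^{-\alpha}.
\end{equation}
Near the origin $u$ is much larger than $b$. The next lemma controls the contribution of this region.

\begin{lemma}\label{l:entrance}
Let $|x|\geq r/2$, and let $S$ be the random walk, where either $S_0=x$ or $S_0-x$ has law $p$. Put $\theta:=\inf\{s\geq0:|S_s|\leq r/4\}$. Then for $T\geq1$,
\[
\bP(\theta\leq T)\leq CTr^{-\alpha},\qquad\bE[u(S_\theta);\ \theta\leq T]\leq CbTr^{-\alpha}.
\]
\end{lemma}

\begin{proof}
The first bound is Lemma \ref{l:killed}(i), applied to $S-x$ with radius $r/5$ and $\varrho=\infty$. By \eqref{local}, it also bounds the part of the expectation where $|S_\theta|>r/8$. If $|S_\theta|\leq r/8$, then $S_\theta$ is reached by a jump, or by the initial displacement, of length at least $r/8$. By the compensation formula and \eqref{V-bound}, this part is at most
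\[
(1+T)\,V(r)\sup_{|z|\geq r/8}p(z)\leq CTn(r^\alpha)r^{-d-\alpha}=CbTr^{-\alpha}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:closure}]
(i) Fix $\varepsilon>0$. Let $T:=\varepsilon\ell^\alpha$ and $\bar u_t(y):=u_t(y)1_{\{|y|>r/4\}}$, so that $\bar u_t\leq Cb$. For $|x|\geq r/2$, apply Dynkin's formula to the function $u_t$ at time $T\wedge\theta$. By \eqref{local} and Lemma \ref{l:entrance},
\[
\big|u_t(x)-\bE_x\bar u_t(S_T)\big|\leq CbT\ell^{-\alpha}+\bE_x[u(S_\theta);\theta\leq T]+Cb\,\bP_x(\theta\leq T)\leq C\varepsilon b .
\]
Hence, for $|x|,|x'|\geq r/2$,
\[
|u_t(x)-u_t(x')|\leq C\varepsilon b+Cb\sum_y|p_T(y-x)-p_T(y-x')| .
\]
By \eqref{LLT} and Scheff\'e's lemma, $\ell^dp_T([\ell\,\cdot])\to g_\varepsilon$ in $L^1(\R^d)$. It follows that
\[
\limsup_{r\to\infty}\omega(r,\delta)\leq C\varepsilon+C\sup_{|z|\leq\delta}\|g_\varepsilon(\cdot+z)-g_\varepsilon\|_{L^1}.
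\]
Letting $\delta\downarrow0$ and then $\varepsilon\downarrow0$ proves (i).

(ii) Let $r=|x|$ and $T:=\ell^\alpha(b\ell^d)^{-\alpha/(2d)}$. By \eqref{many},
\begin{equation}\label{T}
T\ell^{-\alpha}\to0,\qquad bT^{d/\alpha}\to\infty,\qquad T\to\infty .
\end{equation}
If $t\leq T$, then $u_t(x)=o(b)$ by \eqref{local}. So $q_t(x)\leq u_t(x)\,p*u(x)=o(b^2)$, and the claim holds. Assume from now on that $t>T$.

\emph{Step 1: going back by time $T$.} Let $S,S'$ be independent random walks, where $S_0=x$ and $S'_0-x$ has law $p$. Then $q_t(x)=\bE\,v_t(S_0,S'_0)$. Let $\tau$ be their meeting time, let $\theta,\theta'$ be their entrance times into $B_{r/4}$, and put
\[
G:=\{\tau\wedge\theta\wedge\theta'>T\},\qquad T':=T\wedge\tau\wedge\theta\wedge\theta' .
\]
Before time $T'$ the two walks are at distinct sites outside $B_{r/4}$. By \eqref{eq-v} and Dynkin's formula,
\[
q_t(x)=\bE\,v_{t-T'}(S_{T'},S'_{T'})-\bE\int_0^{T'}R_{t-s}(S_s,S'_s)\dd s .
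\]
The last term is at most $CTb^3\leq Cb^2T\ell^{-\alpha}=o(b^2)$. In the first term, the event $\{T'=\tau\}$ contributes nothing, because $v$ vanishes on the diagonal. On $\{T'=\theta\wedge\theta'\}$, exactly one of the walks is in $B_{r/4}$ at time $T'$. Since $v_s(y,y')\leq u(y)u(y')$, \eqref{local} and Lemma \ref{l:entrance} show that this event contributes at most $Cb^2Tr^{-\alpha}=o(b^2)$. Writing $s:=t-T$, we obtain
\begin{equation}\label{step1}
q_t(x)=\bE\big[v_s(S_T,S'_T);\ G\big]+o(b^2).
\end{equation}

\emph{Step 2: factorization.} Let $w(y,y'):=u_s(y)u_s(y')-v_s(y,y')$. This is non-negative for all $y,y'$, by Lemma \ref{l:neg}. Let $\mu$ and $\mu'$ be the laws of $S_T$ and $S'_T$ restricted to $\{|y|>r/4\}$, and put $\nu:=\mu+\mu'$. Then
\[
0\leq\operatorname{Var}\Big(\sum_{y\in\cO_s}\nu(y)\Big)=\sum_y\nu(y)^2u_s(y)-\sum_{y,y'}\nu(y)\nu(y')w(y,y').
\]
Using $w\geq0$, the independence of $S$ and $S'$, \eqref{LLT}, \eqref{local} and \eqref{T}, we get
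\begin{equation}\label{step2}
0\leq\bE\big[w(S_T,S'_T);\ G\big]\leq\sum_{y,y'}\mu(y)\mu'(y')w(y,y')\leq\sum_y\nu(y)^2u_s(y)\leq CbT^{-d/\alpha}=o(b^2).
\end{equation}

\emph{Step 3: conclusion.} By Lemma \ref{l:killed}(i) and \eqref{T}, $|S_T-x|/\ell$ and $|S'_T-x|/\ell$ tend to $0$ in probability. By \eqref{local}, $|u_s(x)-u_t(x)|=o(b)$. Part (i) now shows that
\[
\frac{u_s(S_T)-u_t(x)}b\qquad\text{and}\qquad\frac{u_s(S'_T)-u_t(x)}b
\]
tend to $0$ in probability, uniformly in $t$. They are bounded on $G$. Together with \eqref{step1} and \eqref{step2}, this gives
\[
q_t(x)=\bE\big[u_s(S_T)u_s(S'_T);\ G\big]+o(b^2)=u_t(x)^2\,\bP(G)+o(b^2).
\]
The difference $S'-S$ is a rate two random walk with step law $p$ and initial law $p$. Hence $\bP(\tau>T)\to\bP(\tau=\infty)=\gamma$. By Lemma \ref{l:entrance}, $\bP(\theta\wedge\theta'\leq T)\to0$. Therefore $\bP(G)\to\gamma$, and (ii) follows.
\end{proof}

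\end{document}
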